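# Deleting one fibre: a short proof that uniform, dismantlable and Q-Higman schemes coincide

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Dam, Martin and Muzychuk proved that three properties of an imprimitive symmetric association scheme are equivalent: being uniform, being dismantlable, and being Q-Higman. They deduced that a cometric scheme is uniform if and only if it is Q-antipodal. We give short, self-contained proofs by elementary linear algebra, without coherent configurations. The argument also gives a stronger statement: a scheme is uniform as soon as deleting one particular fibre leaves an association scheme.

## 1. Definitions and results

Let $(X,\{R_0,\dots,R_d\})$ be a symmetric association scheme on $v$ points, with adjacency matrices $A_i$, intersection numbers $p_{ij}^h$ and real Bose–Mesner algebra $\mathcal A$. Its primitive idempotents $E_0=J/v,E_1,\dots,E_d$ have ranks $m_j$. The Krein parameters are defined by $E_i\circ E_j=\frac1v\sum_h q_{ij}^hE_h$, where $\circ$ is the entrywise product. We use the textbook facts [2, §2.3] that $m_hq_{ij}^h$ is nonnegative and symmetric in $i,j,h$, that $q_{0j}^h=\delta_{jh}$, and that $\sum_jq_{ij}^h=m_i$.

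Fix an imprimitivity system: an equivalence relation $\bigcup_{i\in\mathcal I}R_i$ that partitions $X$ into $w\ge2$ *fibres* of size $n\ge2$. Its matrix is

$$K=\sum_{i\in\mathcal I}A_i=n\sum_{j\in\mathcal J}E_j$$

for some index set $\mathcal J\ni0$. The block-diagonal matrices of $\mathcal A$ form the subalgebra $\mathcal B=\langle A_i:i\in\mathcal I\rangle$.

The quotient scheme on the set of fibres has $|\mathcal J|-1$ classes [2, §2.4]. It is *trivial* if $|\mathcal J|=2$, or equivalently if each $R_i$ with $i\notin\mathcal I$ meets $U\times V$ for all distinct fibres $U,V$. For $Y\subseteq X$, let $P_Y$ be the diagonal $0/1$ matrix with support $Y$.

The next three definitions are those of [3].

**Uniform.** The quotient is trivial, and there are integers $a_{ij}^h$ such that

$$P_UA_iP_VA_jP_W=\sum_h a_{ij}^h\,P_UA_hP_W$$

whenever $U,V,W$ are fibres, $R_i$ meets $U\times V$, and $R_j$ meets $V\times W$.

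If $i\in\mathcal I$ or $j\in\mathcal I$, the left side is $P_UA_iA_jP_W$, so the equation holds automatically with $a_{ij}^h=p_{ij}^h$. Thus uniformity means that $|\mathcal J|=2$ and:

> **(∗)** If $i,j\notin\mathcal I$, $V$ is a fibre, and $(x,y)\in R_h$ with $x,y\notin V$, then
> $$(A_iP_VA_j)_{xy}=|\{z\in V:(x,z)\in R_i,\ (z,y)\in R_j\}|$$
> is a number $a_{ij}^h$ that depends only on $i,j,h$.

**Dismantlable.** Every nonempty union $Y$ of fibres *induces a scheme*: the nonempty relations $R_i\cap(Y\times Y)$ form an association scheme on $Y$.

**Q-Higman.** Write $i\sim j$ if $q_{ij}^h\ne0$ for some $h\in\mathcal J$. This is an equivalence relation, as we shall see. The scheme is Q-Higman if, for some ordering of the idempotents and some $\ell$ with $1\le\ell<\frac d2+1$:

- $\mathcal J=\{0,d\}$;
- the classes of $\sim$ are $\{j,d-j\}$ for $0\le j<\ell$ and $\{j\}$ for $\ell\le j\le d-\ell$;
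- $q_{jj}^d=0$ for $0\le j<\ell$.

Without reference to an ordering, this says that $\mathcal J=\{0,s\}$ for some $s$, every class has at most two elements, and every two-element class contains a $j$ with $q_{jj}^s=0$.

**Theorem 1.** *The following are equivalent.*

- (a) *The scheme is uniform.*
- (b) *The scheme is dismantlable.*
- (c) *For at least one fibre $U$, the set $X\setminus U$ induces a scheme.*
- (d) *Every primitive idempotent $F$ of $\mathcal B$ is either primitive in $\mathcal A$, or is a sum of two primitive idempotents of $\mathcal A$, one of which has rank $(\operatorname{rank}F)/w$.*
- (e) *The scheme is Q-Higman.*

An ordering $E_0,\dots,E_d$ is *cometric* if $q_{ij}^h=0$ unless $|i-j|\le h\le i+j$, and $q_{ij}^{i+j}>0$ whenever $i+j\le d$. A scheme with such an ordering is *Q-antipodal* if some imprimitivity system has $\mathcal J=\{0,d\}$.

**Theorem 2.** *A cometric scheme is uniform for some imprimitivity system if and only if it is Q-antipodal. More precisely, fix a cometric ordering and an imprimitivity system.*

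1. *If $\mathcal J=\{0,d\}$, the scheme is uniform.*
2. *If the scheme is uniform and $\mathcal J\ne\{0,d\}$, then $d=3$, the scheme is the rectangular scheme on a $w\times2$ grid with $w>2$, and a second imprimitivity system has index set $\{0,3\}$.*

### Previous work

Uniformity is due to Higman [4]. Martin, Muzychuk and Williford [6, Theorem 4.7] proved that Q-antipodal schemes are dismantlable. The equivalence of (a), (b) and (e) is due to van Dam, Martin and Muzychuk [3, Theorems 4.3 and 4.16], and (d) restates their condition on multiplicities. Theorem 2 is also theirs [3, Theorem 5.1 and Corollary 5.2].

Apart from the easy implication (a) ⇒ (b), their proof of the equivalence consists of three separate arguments.

- For (b) ⇒ (a), they construct a coherent configuration and compare the schemes induced on two, three and four fibres [3, 4.2–4.3].
- For (a) ⇒ (e), they settle the case of two fibres, transport the result by algebraic automorphisms, and resolve a sign ambiguity on triples of fibres [3, 4.8–4.11].
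- For (e) ⇒ (a), they evaluate $E_jP_UE_h$ in six cases using a norm identity, and then build a coherent algebra [3, 4.13–4.15].

I know of no other proof of the general theorem. Suda [8, §5.2] obtains the coherent configuration in the Q-antipodal case from design theory, and refers to [3] for uniformity. Ryabov's 2026 paper [7] applies (a) ⇔ (e), quoting it from [3].

### What is new

We replace these three arguments by the cycle (a) ⇒ (b) ⇒ (c) ⇒ (d) ⇒ (a). Its main step, (c) ⇒ (d), rests on a single matrix identity, equation (2) below. The proof needs no coherent configurations, algebraic automorphisms or norm identity, and it treats all $w\ge2$ at once. Krein parameters enter Theorem 1 only to translate (d) into (e).

The sufficiency of (c) appears to be new. It replaces a hypothesis on all unions of fibres by a hypothesis on one of them.

Two ingredients were known and are reproved here in a few lines. Equation (1) is essentially [3, Lemma 2.3], which follows Bannai and Ito [1, §II.9]. The identity $EP_VE=E/w$ of Lemma 4 is the key to the dismantling argument of [6] and [3, Lemma 4.13], where it comes from the norm identity. We obtain it by comparing ranks. Also, the dimension bound in (c) ⇒ (d) has a familiar analogue for fibre-commutative coherent configurations (see [5]), although no such configuration is assumed here.

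## 2. Two lemmas

Let $F$ be a primitive idempotent of $\mathcal B$. It is a sum of some of the $E_j$. We call the set of these indices $j$ the *class* of $F$. The classes partition $\{0,\dots,d\}$, and the $E_j$ in the class of $F$ form a basis of $\mathcal AF$.

Since $F$ is block diagonal, it commutes with $P_V$ for each fibre $V$. Since it has constant diagonal, $FP_V$ is an orthogonal projection of rank

$$f=(\operatorname{rank}F)/w.$$

For $A\in\mathcal AF$, put $\tau(A)=\operatorname{tr}A/\operatorname{tr}F$.

**Lemma 3.** *For $A\in\mathcal AF$ and every fibre $V$,*

$$K\circ A=\tau(A)F,\qquad P_VAP_V=\tau(A)FP_V.\tag{1}$$

*Proof.* The matrix $K\circ A=\sum_VP_VAP_V$ lies in $\mathcal B$. It is unchanged by multiplication by $F$, so it lies in $\mathcal BF=\mathbb RF$. Taking traces gives the first equation, and multiplying by $P_V$ gives the second. ∎

For $j$ in the class of $F$, call $E_j$ *small* if $m_j=f$. Condition (d) says that every class has at most two elements and that every two-element class has a small idempotent.

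**Lemma 4.** *Let $V$ be a fibre. If $E_j$ is small, then $E_jP_VE_j=E_j/w$. If it is not small, there is a vector $u\ne0$ with $E_ju=u$ and $P_Vu=0$.*

*Proof.* Put $N=P_VE_j$ and $c=m_j/(wf)$. By (1), $NN^{\mathsf T}=cFP_V$. So $N$ has rank $f$, and $N^{\mathsf T}N=E_jP_VE_j$ is $c$ times the orthogonal projection onto an $f$-dimensional subspace of the column space of $E_j$. If $m_j=f$, this projection is $E_j$ and $c=1/w$. Otherwise $m_j>f$, so $N$ annihilates a nonzero vector of that column space. ∎

## 3. Proof of Theorem 1

**(a) ⇒ (b).** Let $Y$ be a union of $w'$ fibres, and let $(x,y)\in R_h$ with $x,y\in Y$. We count the $z\in Y$ with $(x,z)\in R_i$ and $(z,y)\in R_j$.

If $i\in\mathcal I$ or $j\in\mathcal I$, every such $z\in X$ lies in $Y$, and the count is $p_{ij}^h$. Otherwise only the fibres containing neither $x$ nor $y$ contribute. By (∗), the count is then $(w'-1)a_{ij}^h$ if $h\in\mathcal I$, and $(w'-2)a_{ij}^h$ if $h\notin\mathcal I$. In each case it is independent of $(x,y)$.

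**(b) ⇒ (c).** This is immediate.

**(c) ⇒ (d).** Put $P=P_U$ and $Q=I-P$. By (c), the space $Q\mathcal AQ$ is closed under multiplication.

Let $F$ be a primitive idempotent of $\mathcal B$ that is not primitive in $\mathcal A$. The matrices of trace zero in $\mathcal AF$ form a nonzero hyperplane $\mathcal Z$. For $A,B\in\mathcal Z$, equation (1) gives $PAP=PBP=0$. Hence

$$APB=QAPBQ=Q(AB)Q-(QAQ)(QBQ)\ \in\ Q\mathcal AQ.\tag{2}$$

Fix a nonzero $B\in\mathcal Z$. Note that $MP\ne0$ for every nonzero $M=\sum_ic_iA_i$, because each column of $M$ contains every coefficient $c_i$.

*The class of $F$ has two elements.* Let $A\in\mathcal Z$. All matrices in $Q\mathcal AQ$ are symmetric, so (2) gives $APB=BPA$. Multiplying on the right by $BP$ gives $A(PB^2P)=B(PABP)$. By (1), this reads

$$\tau(B^2)\,AP=\tau(AB)\,BP.$$

Thus $\tau(B^2)A=\tau(AB)B$. Since $\tau(B^2)>0$, it follows that $\mathcal Z=\mathbb RB$. So $\dim\mathcal AF=2$, say $F=E_j+E_k$.

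*One of $E_j,E_k$ is small.* By (2), $BPB=QCQ$ for some $C\in\mathcal A$. Multiplying by $F$ gives

$$BPB=Q(\alpha E_j+\beta E_k)Q$$

for some real $\alpha,\beta$. The left side is $(BP)(BP)^{\mathsf T}\ne0$, so we may assume $\alpha\ne0$. Suppose that $E_ju=u$ and $Pu=0$. Then $Bu$ is a multiple of $u$, so the left side sends $u$ to $0$. The right side sends $u$ to $\alpha u$. Hence $u=0$, and $E_j$ is small by Lemma 4.

**(d) ⇒ (a).** For $i\in\mathcal I$, the matrix $A_iK$ is a multiple of $K$. So $K/n$ is a primitive idempotent of $\mathcal B$, with class $\mathcal J$. As $K/n\ne E_0$, condition (d) gives $|\mathcal J|=2$.

Choose one small idempotent from each two-element class, and let $\mathcal T$ be their span. By (d), $\mathcal A=\mathcal B+\mathcal T$. Let $V$ be a fibre. Distinct chosen idempotents $E,E'$ belong to distinct primitive idempotents $F,F'$ of $\mathcal B$, so $EP_VE'=EFP_VF'E'=0$. Together with Lemma 4, this gives

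$$SP_VT=\tfrac1w\,ST\qquad\text{for all }S,T\in\mathcal T.$$

Write $A_i=B_i+T_i$ with $B_i\in\mathcal B$ and $T_i\in\mathcal T$. Then $A_i$ and $T_i$ agree outside the diagonal blocks. So for $x,y\notin V$,

$$(A_iP_VA_j)_{xy}=(T_iP_VT_j)_{xy}=\tfrac1w\,(T_iT_j)_{xy}.$$

Since $T_iT_j\in\mathcal A$, the last number depends only on $i$, $j$ and the relation containing $(x,y)$. This is (∗).

**(d) ⇔ (e).** Let $j$ lie in the class of $F$. By (1), $n\sum_{h\in\mathcal J}E_h\circ E_j=\frac{m_j}{wf}F$. Comparing coefficients of $E_i$ gives

$$\sum_{h\in\mathcal J}q_{hj}^i=\begin{cases}m_j/f&\text{if $i$ lies in the class of $F$,}\\0&\text{otherwise.}\end{cases}$$

By the nonnegativity and symmetry of $m_hq_{ij}^h$, we have $i\sim j$ exactly when $i$ and $j$ lie in the same class. Each of (d) and (e) implies that $\mathcal J=\{0,s\}$ for some $s$. Taking $i=j$ then gives $1+q_{sj}^j=m_j/f$, so

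$$E_j\text{ is small}\iff q_{jj}^s=0.\tag{3}$$

Hence (d) and (e) are the same condition. ∎

## 4. Proof of Theorem 2

In both parts, $\mathcal J=\{0,s\}$ for some $s\ge1$. In a cometric ordering, a Krein parameter is positive whenever one of its three indices is the sum of the other two. Therefore

$$j\sim|j-s|,\qquad\text{and}\qquad j\sim j+s\ \text{ if }j+s\le d.\tag{4}$$

**Part 1.** Let $s=d$, so that $j\sim d-j$ for all $j$. If $j\sim k$ and $j\ne k$, then $q_{jk}^d\ne0$, whence $j+k\ge d$. The same reasoning applied to $d-j\sim d-k$ gives $j+k\le d$. So the classes are the sets $\{j,d-j\}$. Also $q_{jj}^d=0$ for $j<d/2$. The scheme is thus Q-Higman, and hence uniform.

**Part 2.** Let the scheme be uniform, with $s<d$. By Theorem 1, every class has at most two elements. By (4), $s-1\sim1\sim s+1$, which forces $s=2$. If $d\ge4$, then $0\sim2\sim4$, which is impossible. So $d=3$, and the classes are $\{0,2\}$ and $\{1,3\}$.

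Since $q_{11}^2>0$, the idempotent $E_1$ is not small, by (3). So $E_3$ is small, $m_1=(w-1)m_3$, and $w>2$. Also $m_2=\operatorname{rank}K-1=w-1$.

We have $q_{11}^3=0$ because the ordering is cometric, $q_{22}^3=0$ because $2\not\sim3$, and $q_{23}^3=0$ by (3). The identities $\sum_jq_{ij}^3=m_i$ now give

$$m_1=q_{12}^3+q_{13}^3,\qquad m_2=q_{12}^3,\qquad m_3\ge1+q_{13}^3.$$

Thus $m_2m_3=m_1\le m_2+m_3-1$, that is, $(m_2-1)(m_3-1)\le0$. As $m_2>1$, we get $m_3=1$. Then $v=\sum_jm_j=2w$, so $n=2$.

The positive semidefinite matrix $vE_3$ has rank one and unit diagonal, so it equals $\varepsilon\varepsilon^{\mathsf T}$ for some $\varepsilon\in\{\pm1\}^X$. Since $KE_3=0$, each fibre has one point of each sign. Hence $K'=\frac v2(E_0+E_3)$ is the matrix of a second imprimitivity system, the partition by sign, with index set $\{0,3\}$. The two partitions make $X$ a $w\times2$ grid. The four adjacency matrices must be $I$, $K-I$, $K'-I$ and $J-K-K'+I$, which are those of the rectangular scheme. ∎

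## 5. Two complements

Neither result in this section is needed for the proofs above.

### The dismantled schemes

The description of their idempotents in [3, Theorem 4.10 and Corollary 4.12] follows at once.

**Corollary 5.** *Let the scheme be uniform, and let $Y$ be a union of $w'\ge2$ fibres. The scheme induced on $Y$ is uniform, and its parameters depend only on $w'$, not on the choice of $Y$. Its primitive idempotents, padded with zeros, are:*

- *$FP_Y$, for each $F$ with a one-element class;*
- *$\bar E=\frac w{w'}P_YEP_Y$ and $FP_Y-\bar E$, for each $F$ with a two-element class, where $E$ is a chosen small idempotent of that class.*

*Proof.* The intersection numbers were computed in (a) ⇒ (b). Lemma 4 gives $EP_YE=\frac{w'}wE$. So $\bar E$ is an orthogonal projection of trace $f$. Its image lies in that of $FP_Y$, which has rank $w'f>f$. We have therefore listed $d+1$ nonzero, pairwise orthogonal idempotents of the $(d+1)$-dimensional algebra $P_Y\mathcal AP_Y$. These must be its primitive idempotents, and they satisfy (d). ∎

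### A counting proof of (b) ⇒ (a)

A reader interested only in the equivalence of uniformity and dismantlability can avoid idempotents altogether. Suppose that $X\setminus V$ induces a scheme for every fibre $V$. Let $i,j\notin\mathcal I$, and write $k_i$ for the valency of $R_i$.

The number of $R_i$-neighbours in $V$ of a point $x\notin V$ is $k_i$ minus the valency of $R_i$ on $X\setminus V$. It is independent of $x$ and positive for some $x$, so the quotient is trivial.

Now suppose that $R_h$ contains a pair of points outside $V$. The number in (∗) is $p_{ij}^h$ minus the corresponding intersection number of $X\setminus V$, read as zero if $R_i$ or $R_j$ is absent there. So it is a number $a$ depending only on $i,j,h,V$. Counting the triples $(x,z,y)$ with $z\in V$, $(x,z)\in R_i$, $(z,y)\in R_j$ and $(x,y)\in R_h$ in two ways gives

$$a\cdot|R_h\cap(X\setminus V)^2|=n\,k_i\,p_{hj}^i.$$

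The second factor on the left is $(w-1)nk_h$ if $h\in\mathcal I$, and $(w-2)nk_h$ otherwise. Hence $a$ does not depend on $V$, which proves (∗). ∎
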